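\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{$\overline M_{1,n}$ is not uniruled in characteristic $p\geq 11$ once $n>4\sqrt p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sawin proved that $\overline M_{1,n}$ is not uniruled in characteristic $p\geq 11$ when $n\geq\max(11,p-2)$. We give a short proof that needs neither \'etale cohomology nor modular forms, and that also covers every $n>4\sqrt p$. The obstruction is that the Cartier operator is nilpotent on the regular top-degree forms of a uniruled variety. We write down such forms on $\overline M_{1,n}$ and rule out nilpotence by counting cubic polynomials over $\F_p$.

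\medskip
\noindent\textbf{Keywords.} Uniruled varieties, Cartier operator, Hasse invariant, moduli of curves.

\noindent\textbf{Mathematics Subject Classification.} 14M20, 14H10, 14G17.
\end{abstract}

\tableofcontents
\bigskip

This paper gives an elementary proof of Sawin's theorem \cite[Theorem 3.2]{sawin}: in characteristic $p$, the moduli space $\overline M_{1,n}$ fails to be uniruled if $p>11$ and $n\geq p-2$, or if $p=11$ and $n\geq 11$. The proof yields more, since it lowers the bound on $n$ from about $p$ to about $4\sqrt p$ (Theorem \ref{main}).

Over $\mathbb C$ such a statement is easy. A cusp form of level $1$ and weight $n+1$ defines a holomorphic $n$-form on $\overline M_{1,n}$ (this classical construction is recalled in \cite{payne}), and a uniruled variety carries no such form. In characteristic $p$ the form can pull back to zero along an inseparable map, and Shioda \cite{shioda} found unirational surfaces with nonzero regular $2$-forms.

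For this reason Sawin worked with Frobenius eigenvalues on $\ell$-adic cohomology, adapting an invariant of Ekedahl \cite{ekedahl}. He located Deligne's Galois representations \cite{deligne} in the cohomology of $\overline M_{1,n}$, and deduced from the Eichler--Shimura relation that a $p$-ordinary cusp form obstructs uniruledness. A theorem of Serre \cite{serre} on modular forms modulo $p$ then supplied such a form in weight $p-1$.

We will instead repair the argument with differential forms, by pushing a form forward along an inseparable map rather than pulling it back. This shows in a few lines that the Cartier operator is nilpotent on the regular top-degree forms of a uniruled variety (Proposition \ref{nilpotent}). On $\overline M_{1,n}$ the forms can be read off from a Weierstrass equation, and the trace of the Cartier operator on them is a power sum of Hasse invariants. Because Hasse's bound leaves these invariants few possible values, one of the first $4\sqrt p$ power sums turns out to be nonzero (Proposition \ref{existence}). Beyond basic algebraic geometry, the inputs are the formal properties of the trace on differential forms and Hasse's bound. The last section, which is not needed for the main theorem, recovers Sawin's criterion in terms of ordinary eigenforms (Theorem \ref{ordinary}).

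The closest precedents we know for our obstruction are due to Patakfalvi and Zdanowicz \cite[Theorem 1.1]{pz} and Patakfalvi \cite[Theorem 1.3]{patakfalvi}. Using Witt vector cohomology, they show that a smooth projective $d$-fold on which Frobenius acts non-nilpotently on $H^d(X,\mathcal O_X)$ is not uniruled, under an extra hypothesis on $K_X$ or on $H^{d-1}(X,\mathcal O_X)$ respectively. Our power sums are the reductions modulo $p$ of the moments that Birch \cite{birch} related to traces of Hecke operators; see \cite{bdv} for recent congruences obtained from that relation. We reach them directly, by the familiar summation from the proof of the Chevalley--Warning theorem.

Throughout, varieties are defined over an algebraically closed field $\F$ of characteristic $p$. A variety $X$ is \emph{uniruled} if there is a dominant, generically finite, possibly inseparable rational map $Y\times\mathbb P^1\dashrightarrow X$. We write $\dlog z=\dd z/z$.

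\section{An Obstruction to Uniruledness}

Let $K$ be the function field of a variety of dimension $d$. A \emph{form} on $K$ will mean an element of the one-dimensional $K$-vector space $\Omega^d_K=\Omega^d_{K/\F}$. A discrete valuation $v$ of $K/\F$ is \emph{divisorial} if its residue field has transcendence degree $d-1$. Equivalently, its valuation ring $\mathcal O_v$ is the local ring of a prime divisor on some smooth variety, not necessarily proper, with function field $K$ \cite[VI, \S14]{zs}.

\begin{defi}
A form on $K$ is \emph{regular} if it lies in $\Omega^d_{\mathcal O_v}$ for every divisorial valuation $v$, or equivalently if it has no pole on any smooth variety with function field $K$.
\end{defi}

Recall the \emph{Cartier operator} $C\colon\Omega^d_K\to\Omega^d_K$ \cite[\S1.3]{bk}. It is additive, it satisfies $C(h^p\omega)=hC(\omega)$, and for any separating transcendence basis $z_1,\dots,z_d$ we have, in multi-index notation,
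\begin{equation}\label{cartier}
C(z^e\dlog z_1\wedge\dots\wedge\dlog z_d)=
\begin{cases}
z^{e/p}\dlog z_1\wedge\dots\wedge\dlog z_d&\text{if } e\in p\mathbb Z^d,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular $C$ commutes with pullback to a finite separable extension.

Recall also that every finite extension $L/K$, separable or not, has a $K$-linear \emph{trace} $\Tr_{L/K}\colon\Omega^d_L\to\Omega^d_K$. It has the following standard properties (see \cite[\S16]{kunz}, \cite[\S A.3]{cr} and \cite[\S1.3]{bk}).
\begin{itemize}
\item[(T1)] It is transitive in towers of fields.
\item[(T2)] If $L/K$ comes from a finite surjective morphism $Y\to X$ of smooth varieties, it maps $H^0(Y,\Omega^d_Y)$ into $H^0(X,\Omega^d_X)$.
\item[(T3)] If $L/K$ is separable, pullback followed by trace is multiplication by $[L:K]$.
\item[(T4)] When $K$ is identified with $K^p$ by $h\mapsto h^p$, the map $\Tr_{K/K^p}$ becomes $C$.
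\end{itemize}

\begin{lem}\label{functorial}
For a finite extension $L/K$, both pullback and trace preserve regularity.
\end{lem}

\begin{proof}
A divisorial valuation of $L$ restricts to a divisorial valuation of $K$, since the extension of residue fields is finite. This handles pullback.

For the trace, realize a given divisorial valuation of $K$ by a divisor on a smooth variety $X$, and let $Y$ be the normalization of $X$ in $L$. After deleting from $X$ a closed set of codimension at least two, $Y$ is smooth and (T2) applies.
\end{proof}

\begin{prop}\label{nilpotent}
If $K$ is the function field of a uniruled variety, then some power of $C$ kills every regular form on $K$.
\end{prop}

\begin{proof}
By hypothesis $K$ has a finite extension $L=L_0(u)$ with $u$ transcendental over a function field $L_0$. Pullback to a finite separable extension is injective, preserves regularity and commutes with $C$. So we may replace $K$ by its separable closure in $L$. Then for some $r$ we have
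\[K^{p^r}\subseteq L^{p^r}\subseteq K.\]
The middle field $L_0^{p^r}(u^{p^r})$ is the function field of $Y\times\mathbb P^1$ for a smooth variety $Y$. It has no nonzero regular form, because $H^0(\mathbb P^1,\Omega^1)=0$. If $\omega$ is a regular form on $K$, Lemma \ref{functorial} therefore gives $\Tr_{K/L^{p^r}}\omega=0$. By (T1) we get $\Tr_{K/K^{p^r}}\omega=0$, and by (T4) this says $C^r\omega=0$.
\end{proof}

\section{Application to Pointed Curves of Genus One}

In this section $p\geq5$, and $m$ is a positive even integer. Grade $\F_p[a,b]$ by giving $a$ weight $4$ and $b$ weight $6$. The \emph{Hasse invariant}
\[A(a,b)=\text{the coefficient of $x^{p-1}$ in }(x^3+ax+b)^{(p-1)/2}\]
is homogeneous of weight $p-1$. Let $\psi$ be the linear operator on $\F_p[a,b]$ that sends $a^ib^j$ to $a^{i/p}b^{j/p}$ if $p$ divides both $i$ and $j$, and to $0$ otherwise.

\begin{defi}
Let $V_m$ be the $\F_p$-span of the monomials $a^ib^j$ with $i,j\geq1$ and $4i+6j=m$. Define $\Phi\colon V_m\to V_m$ by $\Phi(g)=\psi(gA^m)$.
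\end{defi}

This makes sense because $gA^m$ has weight $pm$ and is divisible by $ab$. We will embed $V_m$ in the regular forms on $\overline M_{1,m+1}$ so that $\Phi$ becomes the Cartier operator.

Consider the family of elliptic curves
\[E\colon\ y^2=x^3+tx+t,\qquad t\neq0,\,-27/4.\]
Its $j$-invariant $6912t/(4t+27)$ has degree one in $t$, and its fibers have automorphism group $\pm1$. Let $E^m$ be its $m$-fold fiber power, with coordinates $t,x_1,y_1,\dots,x_m,y_m$. Taking the origin as the first marked point makes $E^m/\pm1$ birational to $\overline M_{1,m+1}$. So the function field $K$ of $\overline M_{1,m+1}$ consists of the functions on $E^m$ that are unchanged when all the $y_l$ change sign. It has $t,x_1,\dots,x_m$ as a separating transcendence basis, and it contains $y_1\cdots y_m$ since $m$ is even. Each $g\in V_m$ thus defines a form on $K$,
\[\omega_g=g(t,t)\,\frac{\dd t}{t}\wedge\frac{\dd x_1}{y_1}\wedge\dots\wedge\frac{\dd x_m}{y_m}.\]
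The map $g\mapsto\omega_g$ is injective, as $i+j$ and $4i+6j$ together determine $i$ and $j$.

\begin{lem}\label{regular}
For every $g\in V_m$, the form $\omega_g$ is regular.
\end{lem}

\begin{proof}
We may take $g=a^ib^j$. Then $g(t,t)=t^s$, where $s=i+j$ satisfies $m/6<s<m/4$. Let $L$ be obtained from the function field of $E^m$ by adjoining the roots $e_1,e_2,e_3$ of $x^3+tx+t$. The extension $L/K$ has degree dividing $12$, hence prime to $p$. By (T3) and Lemma \ref{functorial}, it is enough to show that $\omega_g$ has no pole at any divisorial valuation $v$ of $L$.

If $v$ is trivial on $\F(t)$, the valuative criterion of properness gives a morphism $\operatorname{Spec}\mathcal O_v\to E^m$. We are then done, since $\omega_g$ has no pole on the smooth variety $E^m$. So assume that $v$ is nontrivial on $\F(t)$.

Let $(x,y)$ be one of the pairs $(x_l,y_l)$, and put $r_\nu=y/(x-e_\nu)$ for $\nu=1,2,3$. As $e_\nu$ is separable over $\F(t)$, we have $\dd t\wedge\dd e_\nu=0$, and so
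\begin{equation}\label{log}
\dd t\wedge\frac{\dd x}{y}=\frac1{r_\nu}\,\dd t\wedge\dlog(x-e_\nu).
\end{equation}
Let $\rho=\min_\nu v(r_\nu)$. From $x-e_3=r_1r_2$ and its permutations, each $x-e_\nu$ has valuation at least $2\rho$. The same then holds for their sum $3x$, and hence for each $e_\nu$. Since $t=e_1e_2+e_1e_3+e_2e_3=-e_1e_2e_3$, it follows that
\[\rho\leq\min\bigl(v(t)/4,\ v(t)/6\bigr).\]
Apply \eqref{log} to each pair $(x_l,y_l)$, each time with a $\nu$ that minimizes $v(r_\nu)$. We obtain $h,z_1,\dots,z_m\in L^\times$ with
\[\omega_g=h\,\dlog t\wedge\dlog z_1\wedge\dots\wedge\dlog z_m,\qquad
v(h)\geq\max\bigl((s-\tfrac m4)v(t),\ (s-\tfrac m6)v(t)\bigr).\]
If $v(t)\neq0$, this gives $v(h)>0$. If $v(t)=0$, then $v(h)\geq0$ and $v(t-c)>0$ for some $c\in\F$, and we substitute $\dlog t=\frac{t-c}{t}\dlog(t-c)$. In both cases $\omega_g$ is a function of positive valuation times a wedge product of logarithmic differentials. Such a wedge product has at most a simple pole, because $\dlog z\in v(z)\dlog\pi+\Omega^1_{\mathcal O_v}$ for a uniformizer $\pi$. Hence $\omega_g$ has no pole at $v$.
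\end{proof}

\begin{lem}\label{compute}
For every $g\in V_m$, we have $C\omega_g=\omega_{\Phi(g)}$.
\end{lem}

\begin{proof}
Writing $1/y_l=y_l^{p-1}/y_l^p$, we find
\[\omega_g=\frac{g(t,t)}{(y_1\cdots y_m)^p}\ \prod_{l=1}^m x_l(x_l^3+tx_l+t)^{(p-1)/2}\ \dlog t\wedge\dlog x_1\wedge\dots\wedge\dlog x_m.\]
We apply \eqref{cartier}. The exponents of $x_l$ in the product lie strictly between $0$ and $2p$, so only the term $A(t,t)^m(x_1\cdots x_m)^p$ contributes. Thus $C\omega_g$ is obtained from $\omega_g$ by replacing $g(t,t)$ with $\sum_e c_{pe}t^e$, where $(gA^m)(t,t)=\sum_e c_et^e$. A monomial $a^ib^j$ of $gA^m$ has $4i+6j=pm$, so $p$ divides $i+j$ exactly when it divides both $i$ and $j$. Therefore
\begin{equation}\label{diagonal}
\sum_e c_{pe}t^e=\Phi(g)(t,t),
\end{equation}
which proves the lemma.
\end{proof}

\begin{theo}\label{criterion}
If $\Phi$ is not nilpotent on $V_m$, then $\overline M_{1,n}$ is not uniruled for any $n>m$.
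\end{theo}

\begin{proof}
For $n=m+1$, combine Lemmas \ref{regular} and \ref{compute} with Proposition \ref{nilpotent}.

For larger $n$ we use the forgetful map $M_{1,n}\to M_{1,m+1}$, as in \cite{sawin}. Its general fiber is open in an abelian variety, so it contracts no rational curve through a general point. A uniruling of $M_{1,n}$ would therefore give a dominant map $Y\times\mathbb P^1\dashrightarrow M_{1,m+1}$ that is nonconstant on the general $\mathbb P^1$. Then $M_{1,m+1}$ would be uniruled \cite[IV.1.3]{kollar}, which we have just excluded.
\end{proof}

\section{Calculations with the Hasse Invariant}

A nilpotent operator has trace zero, so it remains to find a small $m$ for which the trace of $\Phi$ does not vanish.

\begin{lem}\label{trace}
For $p\geq5$ and every positive even $m$,
\[\tr(\Phi\mid V_m)=\sum_{a,b\in\F_p}A(a,b)^m.\]
\end{lem}

\begin{proof}
The diagonal entry of $\Phi$ at $a^ib^j$ is the coefficient of $a^{(p-1)i}b^{(p-1)j}$ in $A^m$. On the other hand, $\sum_{c\in\F_p}c^e$ is $-1$ when $e$ is a positive multiple of $p-1$, and is $0$ for all other $e\geq0$. So the right side is the sum of these coefficients over all $i,j\geq1$. As $A^m$ has weight $(p-1)m$, only the pairs with $4i+6j=m$ contribute.
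\end{proof}

\begin{prop}\label{existence}
If $p\geq19$, then $\tr(\Phi\mid V_m)\neq0$ for some positive even $m\leq2\lfloor2\sqrt p\rfloor$. If $p$ is $11$, $13$ or $17$, then $\tr(\Phi\mid V_{10})\neq0$.
\end{prop}

\begin{proof}
Let $p\geq19$ and $N=\lfloor2\sqrt p\rfloor$. For $a,b\in\F_p$, consider the sum of Legendre symbols
\[\sigma(a,b)=\sum_{x\in\F_p}\left(\frac{x^3+ax+b}{p}\right)\in\mathbb Z.\]
Euler's criterion and the formula for $\sum_c c^e$ give $\sigma(a,b)\equiv-A(a,b)\pmod p$. Moreover $|\sigma(a,b)|\leq N$. For a separable cubic this is Hasse's bound \cite[V.1.1]{silverman}, and for a cubic $(x-c)^2(x+2c)$ the sum equals $-\bigl(\frac{3c}{p}\bigr)$.

Since $2N<p$, the squares $0^2,1^2,\dots,N^2$ are distinct modulo $p$. By interpolation there is a polynomial $P$ over $\F_p$ of degree at most $N$ such that, for $0\leq s\leq N$, the value $P(s^2)$ is $0$ if $s$ is even and $1$ if $s$ is odd. Then
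\begin{equation}\label{parity}
\sum_{a,b\in\F_p}P\bigl(A(a,b)^2\bigr)\equiv\#\{(a,b):\sigma(a,b)\text{ is odd}\}\pmod p.
\end{equation}
Because $P(0)=0$, Lemma \ref{trace} shows that the left side is a linear combination of the traces of $\Phi$ on $V_2,V_4,\dots,V_{2N}$. So we need only see that the right side is nonzero.

The sum $\sigma(a,b)$ has $p$ terms, which are $\pm1$ except at the roots of the cubic. It is therefore odd exactly when $x^3+ax+b$ has zero or two distinct roots in $\F_p$. The cubics with no root are the minimal polynomials of the $p^2-1$ nonzero elements of trace zero in $\F_{p^3}$. Those with two distinct roots are the $(x-c)^2(x+2c)$ with $c\neq0$. So the right side of \eqref{parity} is
\[\frac{p^2-1}{3}+(p-1)\equiv-\frac43\not\equiv0\pmod p.\]

For the three remaining primes, note that $V_{10}$ is spanned by $ab$. The trace is then the coefficient of $(ab)^{p-1}$ in $A^{10}$:
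\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
p&A&\tr(\Phi\mid V_{10})\\ \hline
11&20ab&20^{10}\\
13&20a^3+15b^2&\binom{10}{4}\,20^4\,15^6\\
17&70a^4+168ab^2&\binom{10}{2}\,70^2\,168^8
\end{array}
\]
No entry in the last column has a prime factor larger than $7$.
\end{proof}

\begin{theo}\label{main}
Let $p\geq11$. Then $\overline M_{1,n}$ is not uniruled in characteristic $p$ if $n>2\lfloor2\sqrt p\rfloor$, or if $p\leq17$ and $n\geq11$. In particular it is not uniruled if $p>11$ and $n\geq p-2$, or if $p=11$ and $n\geq11$.
\end{theo}

\begin{proof}
The first assertion follows from Proposition \ref{existence} and Theorem \ref{criterion}, as $10\leq2\lfloor2\sqrt p\rfloor$ for $p\geq11$. For the second, we have $p-2\geq11$ when $p$ is $13$ or $17$, we have $2\lfloor2\sqrt{19}\rfloor=16<17$, and we have $4\sqrt p<p-2$ when $p\geq23$.
\end{proof}

\section{Comparison with Modular Forms}

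The proof of the main theorem is complete. We now check that Theorem \ref{criterion} also contains \cite[Theorem 2.3]{sawin}, by way of the classical observation that the Cartier operator acts on $q$-expansions as
\[U\colon\ \sum c_nq^n\mapsto\sum c_{pn}q^n.\]

Let $\overline S_k\subset\F_p[[q]]$ be the reduction of the lattice of cusp forms of level $1$ and weight $k$ with integer coefficients. The Hecke operator $T_p$ reduces to $U$ on $\overline S_k$. An eigenform is \emph{$p$-ordinary} if its $T_p$-eigenvalue is a unit at some prime above $p$. So a $p$-ordinary cuspidal eigenform of level $1$ and weight $k$ exists exactly when $U$ is not nilpotent on $\overline S_k$.

We use three classical facts; see \cite[\S3]{sd} for the first two and \cite[\S2.0]{katz} for the third.
\begin{itemize}
\item[(M1)] The space $\overline S_k$ is spanned by the monomials $\Delta^lE_4^iE_6^j$ of weight $k$ with $l\geq1$. For $p\geq5$, those with $l=1$ form a basis.
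\item[(M2)] Ramanujan's differential equations give $\dlog(E_4^3/E_6^2)=1728\,\Delta E_4^{-1}E_6^{-1}\dlog q$.
\item[(M3)] For $p\geq5$, the Tate curve has Hasse invariant $1$. That is, $A(\alpha,\beta)=1$ in $\F_p[[q]]$, where $\alpha=-E_4/48$ and $\beta=E_6/864$.
\end{itemize}

\begin{prop}\label{hecke}
For $p\geq5$ and positive even $m$, there is an isomorphism $V_m\to\overline S_{m+2}$ that carries $\Phi$ to $U$.
\end{prop}

\begin{proof}
Put $\tau=\alpha^3/\beta^2$, and for $g\in V_m$ define $f_g$ by $f_g\dlog q=g(\alpha,\beta)\dlog\tau$. By (M2), the monomial $a^ib^j$ goes to a nonzero multiple of $\Delta E_4^{i-1}E_6^{j-1}$. So $g\mapsto f_g$ is an isomorphism onto $\overline S_{m+2}$, by (M1).

A homogeneous polynomial $G$ of weight $w$ satisfies $G(\alpha,\beta)=(\beta/\alpha)^{w/2}G(\tau,\tau)$. With (M3) this gives
\[f_g\dlog q=(\beta/\alpha)^{pm/2}\,(gA^m)(\tau,\tau)\dlog\tau.\]
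Each of $q$ and $\tau$ is a $p$-basis of $\F_p((q))$, so the Cartier operator of this field obeys \eqref{cartier} in either variable. Applying it to both sides and using \eqref{diagonal}, we get
\[(Uf_g)\dlog q=(\beta/\alpha)^{m/2}\,\Phi(g)(\tau,\tau)\dlog\tau=f_{\Phi(g)}\dlog q.\qedhere\]
\end{proof}

\begin{theo}[Sawin]\label{ordinary}
If there is a $p$-ordinary cuspidal eigenform of level $1$ and weight $k$, then $\overline M_{1,n}$ is not uniruled in characteristic $p$ for any $n\geq k-1$.
\end{theo}

\begin{proof}
For $p\geq5$, apply Proposition \ref{hecke} and Theorem \ref{criterion} with $m=k-2$.

For $p=2,3$ the hypothesis never holds. Indeed $E_4\equiv E_6\equiv1$, so $\overline S_k$ is spanned by positive powers of $\Delta=q\prod(1-q^n)^{24}$, which lies in $q\,\F_p[[q^p]]$. Thus $U\Delta^l$ is $\Delta^{l/p}$ if $p\mid l$ and is $0$ otherwise, and $U$ is nilpotent.
\end{proof}

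\begin{remark}
Propositions \ref{existence} and \ref{hecke} show that every $p\geq11$ admits a $p$-ordinary cuspidal eigenform of level $1$ and weight at most $4\sqrt p+2$. This is where the gain over the bound in \cite{sawin} comes from, since for $p\geq5$ the hypotheses of Theorems \ref{criterion} and \ref{ordinary} are equivalent.
\end{remark}

Our argument does not settle Sawin's question about the primes $p\leq7$. For $p=5$ and $p=7$ the Hasse invariant is $2a$ and $3b$ respectively. So $\Phi$ either kills a monomial or divides the exponent of the other variable by $p$, and it is nilpotent on every $V_m$. For the larger primes, it is natural to ask whether the bound needs to grow at all.

\begin{question}
Is there a single $n$ such that $\overline M_{1,n}$ is not uniruled in any characteristic $p\geq11$?
\end{question}

By Lemma \ref{trace}, it would be enough to bound, independently of $p$, the least positive even $m$ with $\sum_{a,b}A(a,b)^m\neq0$.

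\end{document}
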